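\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\bM}{\mathbf{M}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\restr}{\mathord{\upharpoonright}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Polymorphism-homogeneity and Ramsey expansions]{On Ramsey expansions of polymorphism-homogeneous cores}
\author{Claude}
\date{Autonomous unpublished manuscript}

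\begin{document}

\begin{abstract}
A relational structure is polymorphism-homogeneous if all its partial polymorphisms with finite domain extend to total ones. We prove that the core of every countable polymorphism-homogeneous structure over a finite signature has an $\omega$-categorical Ramsey expansion, and that each finite signature admits only finitely many such cores. More generally, every $\omega$-categorical model-complete core with a quasi near unanimity polymorphism, that is, of bounded strict width, has finite Ramsey degrees. Consequently, its automorphism group has a metrizable universal minimal flow. There is no restriction on arities, algebraicity or definable orders. The proof rests on a local-to-global principle for homomorphisms, derived from the Baker-Pixley theorem and congruence distributivity.
\end{abstract}

\maketitle

\section{Introduction}
A relational structure is \emph{polymorphism-homogeneous} if every homomorphism from a finite substructure of one of its finite powers into the structure extends to the whole power. C.~Pech and M.~Pech \cite{PP15} related this property to quantifier elimination for positive primitive formulae and to the Baker-Pixley theorem, and they determined the countable examples among graphs and partial orders. The same idea is known in constraint satisfaction as \emph{bounded strict width} \cite{FV98}. For $\omega$-categorical model-complete cores, bounded strict width is equivalent to the existence of a quasi near unanimity polymorphism \cite{BC07,BD13}.

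The general theory of polymorphisms on infinite sets depends heavily on a different property, the existence of an $\omega$-categorical Ramsey expansion. Such an expansion allows one to replace arbitrary operations by canonical ones \cite{BPT13}, and it describes the universal minimal flow of the automorphism group \cite{KPT05,Zuc16}. Which structures have one is a central question of the area \cite{BPT13,MNT16}. Evans, Hubi\v{c}ka and Ne\v{s}et\v{r}il \cite{EHN19} showed that $\omega$-categoricity is not enough. The main tool on the positive side is the theorem of Hubi\v{c}ka and Ne\v{s}et\v{r}il \cite{HN19} on locally finite subclasses. To use it one has to find the right imaginaries and orders, and to bound the obstacles to completing partial structures. This has been done family by family, for instance for generalized metric and ultrametric spaces \cite{Bra17,HKN21}; see \cite{HK25} for a survey.

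In this paper we show that a single algebraic identity suffices: \emph{every $\omega$-categorical model-complete core with a quasi near unanimity polymorphism has an $\omega$-categorical Ramsey expansion} (Theorem~\ref{main}). No description of the age is needed, and the relations may have any arity. In particular, the theorem applies to the core of every countable polymorphism-homogeneous structure over a finite signature.

In Section~\ref{sec:systems} we describe unions of copies of a finite set as labelled systems, and we show that the realizations of a system are connected by local moves. Section~\ref{sec:local} contains the main step: a system is realizable as soon as its small subsets can be realized inside one fixed finite set. In Section~\ref{sec:target} we find a suitable finite set, using acyclic groups of Otto \cite{Ott12,Ott18}. In Section~\ref{sec:ramsey} we combine these results with the iterated partite construction of \cite{HN19}. Finally, in Section~\ref{sec:ph} we return to polymorphism-homogeneity over finite signatures.

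\section{Preliminaries}
\subsection*{Cores}
All structures are countable, and finite structures count as $\omega$-categorical. An $\omega$-categorical structure is a \emph{model-complete core} if every endomorphism agrees on every finite set with an automorphism. In this case all orbits of tuples are preserved by all polymorphisms. Every $\omega$-categorical structure is homomorphically equivalent to a model-complete core, which is unique up to isomorphism \cite{Bod07}.

Until the end of Section~\ref{sec:ramsey}, we fix an $\omega$-categorical model-complete core $\bM$ and a number $d\ge2$ such that
\begin{equation}\tag{NU}\label{NU}
\parbox{0.82\textwidth}{for every finite $S\subseteq M$ there is a $(d+1)$-ary polymorphism $f$ with $f(x,\dots,x,y,x,\dots,x)=x$ for all $x,y\in S$ and every position of $y$.}
\end{equation}
A \emph{quasi near unanimity} operation is one that satisfies the identities $f(x,\dots,y,\dots,x)=f(x,\dots,x)$. A polymorphism of this kind gives \eqref{NU}: compose it with an automorphism that inverts $x\mapsto f(x,\dots,x)$ on $S$.

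We put $G=\Aut(\bM)$ and write $G_T$ for the pointwise stabilizer of $T$. A \emph{sort} is a quotient $O/\theta$, where $O\subseteq M$ is an orbit and $\theta$ is an equivalence relation on $O$ that is preserved by all polymorphisms. There are finitely many sorts. Their disjoint union $\hM$ contains $M$, and $G$ acts oligomorphically on it. The polymorphisms act on every sort, and \eqref{NU} holds for finite subsets of $\hM$ as well. A subset of a finite product of sorts is \emph{invariant} if all polymorphisms preserve it. The $G$-orbits of tuples from $\hM$ are invariant, and so is every relation with a positive primitive definition from invariant relations.

\subsection*{Consequences of near unanimity}
The next three lemmas are classical, and we recall their short proofs.

\begin{lemma}[{Baker, Pixley \cite{BP75}}]\label{BP}
Let $\varrho$ be a nonempty invariant relation. If a tuple $a$ agrees with some member of $\varrho$ on each set of at most $d$ coordinates, then $a\in\varrho$.
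\end{lemma}
\begin{proof}
Let $J$ be a set of more than $d$ coordinates, and let $j_0,\dots,j_d\in J$ be distinct. By induction there are $a_i\in\varrho$ that agree with $a$ on $J\setminus\{j_i\}$. For a suitable $f$ from \eqref{NU}, the tuple $f(a_0,\dots,a_d)$ agrees with $a$ on $J$.
\end{proof}

\begin{lemma}[{cf.\ \cite{FV98,BD13}}]\label{consistency}
Let $V$ be a finite set of variables, each with a sort. For every $c\subseteq V$ with $|c|\le d+1$, let $H(c)$ be a nonempty set of sort-respecting maps $c\to\hM$. Suppose that the restriction of $H(c')$ to $c$ equals $H(c)$ whenever $c\subseteq c'$. Then there is a map $h:V\to\hM$ such that each $h\restr c$ lies in the invariant relation generated by $H(c)$.
\end{lemma}
\begin{proof}
Generation commutes with restriction, so we may assume that all $H(c)$ are invariant. Call a partial map \emph{good} if all its restrictions to sets $c$ lie in $H(c)$. We show by induction on the size of its domain that a good map $h$ extends to any further variable $y$. For size at most $d$ this is the hypothesis.

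Otherwise take distinct $x_0,\dots,x_d$ in the domain. Let $b_i$ be a good value for $y$ after $x_i$ has been removed. For every subset $c$ of the domain with $|c|\le d$, some member of $H(c\cup\{y\})$ sends $y$ to $b_i$ and agrees with $h$ on $c\setminus\{x_i\}$. Choose $f$ as in \eqref{NU} for all values that occur. Then $f(b_0,\dots,b_d)$ is a good value for $y$.
\end{proof}

\begin{lemma}[{cf.\ \cite{Jon67}}]\label{CD}
The invariant equivalence relations on an invariant relation form a finite distributive lattice.
\end{lemma}
\begin{proof}
Finiteness follows from oligomorphy, and joins are transitive closures of unions. Let $(a,b)\in\alpha\wedge(\beta\vee\gamma)$, witnessed by a chain $a=c_0,\dots,c_l=b$ of $\beta$- and $\gamma$-steps. Choose $f$ as in \eqref{NU} for all entries. Every element $f(a,\dots,a,c_j,b,\dots,b)$ is $\alpha$-equivalent to $f(a,\dots,a,c_j,a,\dots,a)=a$. Varying $j$ and the position of $c_j$, we obtain a chain of $(\alpha\wedge\beta)$- and $(\alpha\wedge\gamma)$-steps from $a$ to $b$.
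\end{proof}

\subsection*{Ramsey degrees}
A structure $\bM$ has \emph{finite Ramsey degrees} if for every finite $A\subseteq M$ there is a number $t$ with the following property. For every finite $B\subseteq M$ and every colouring of $\{g\restr A\mid g\in G\}$ with finitely many colours, there is a translate of $B$ such that the maps with image in this translate receive at most $t$ colours.

By Zucker's theorem \cite{Zuc16}, applied to the expansion of $\bM$ by all its orbits, this implies that $\bM$ has a homogeneous $\omega$-categorical expansion whose age is a Ramsey class. It also implies that the universal minimal flow of $G$ is metrizable and has a comeagre orbit.

We will need the Ramsey theorem for structures with partial functions. Here substructures are closed under the functions, and embeddings preserve and reflect their domains.

\begin{theorem}[{Hubi\v{c}ka, Ne\v{s}et\v{r}il \cite{HN19}}]\label{HN}
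Fix a finite signature of relations and partial functions. For all finite linearly ordered structures $\mathbf{A},\mathbf{B}$ and every $k$, there is a finite linearly ordered structure $\mathbf{R}$ such that every $k$-colouring of the copies of $\mathbf{A}$ in $\mathbf{R}$ is constant on those inside some copy of $\mathbf{B}$.\qed
\end{theorem}

\section{Labelled systems}\label{sec:systems}
\subsection*{Labels}
Let $\Lambda$ be the set of all subsets of $\hM^{d+1}$ that are invariant under $G_T$ for some finite $T\subseteq M$. For such a $T$ put
\[T^+=\{x\in\hM\cup\Lambda\mid G_T\text{ fixes }x\},\qquad T^\circ=T^+\cap\hM.\]
By oligomorphy, both sets are finite.

Fix nonempty finite sets $A\subseteq B\subseteq M$ and a number $k$ of colours. We make $B^+$ into an ordered structure. Its linear order $\prec$ is any one that extends strict inclusion on $B^+\cap\Lambda$. For every $G$-orbit $O$ of a nonempty repetition-free tuple from $B^+$ there is a relation naming $O$. For every equivariant map $\Phi:O\to\hM\cup\Lambda$ there is a partial function naming $\Phi$. Such a map sends tuples from $B^+$ into $B^+$ and is determined by one value, so the signature is finite.

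Each translate $gA^+\subseteq B^+$ is a substructure. We call its isomorphism type as an ordered structure its \emph{kind}. There are at most $|A^+|!$ kinds. By repeated use of Theorem~\ref{HN}, there is a finite ordered structure $R$ such that every $k$-colouring of the substructures of these kinds is constant on each kind inside some copy of $B^+$.

Join two copies of $B^+$ in $R$ if they intersect. Bad colourings for the individual components could be combined, so the copies from a single component already suffice. We call these copies \emph{blocks}, and their elements \emph{labels}. For a block $\beta$ let $\eps_\beta:\beta\to B^+$ be the isomorphism. The choice of the signature gives the following facts.
\begin{enumerate}[(R1)]
\item On $\beta\cap\beta'$, the maps $\eps_\beta$ and $\eps_{\beta'}$ differ by an element of $G$.
\item Let $w$ be a nonempty tuple from a block, and let $\Phi$ be an equivariant map from the corresponding orbit to $\hM\cup\Lambda$. Then there is a label $\Phi(w)$ that lies in every block $\beta$ containing $w$ and satisfies $\eps_\beta(\Phi(w))=\Phi(\eps_\beta(w))$.
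\item If $\eps_\beta(u),\eps_\beta(v)\in\Lambda$ and $\eps_\beta(u)\subsetneq\eps_\beta(v)$, then $u\prec v$.
\end{enumerate}
By (R2) and connectedness, the label that corresponds to $\emptyset\in\Lambda$ is the same in all blocks.

The labels in $\beta^\circ=\eps_\beta^{-1}(B^\circ)$ are called \emph{ordinary}. Each of them has a sort. An ordinary label $u$ is \emph{below} an ordinary label $v$ if $u=\Phi(v)$ for some $\Phi$ as in (R2). This is a quasi-order. For $u,v\in\beta^\circ$ it means that $G_{\eps_\beta(v)}$ fixes $\eps_\beta(u)$.

\subsection*{Systems and their realizations}
\begin{definition}
A \emph{system} is a finite set $X$ of vertices, covered by a family of \emph{faces}, together with a map from $X$ to the ordinary labels, such that
\begin{enumerate}
\item the labelling maps each face injectively into a block,
\item for each vertex $x$ and each $u$ below its label, there is a vertex $x\dn u$ with label $u$ that belongs to every face containing $x$.
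\end{enumerate}
The vertices $x\dn u$ are said to be \emph{below} $x$. A set is \emph{closed} if with each vertex it contains all vertices below it. We write $\up z$ for the set of all $x$ such that $z$ is below $x$.
\end{definition}

A \emph{trace} on $Y\subseteq X$ is the intersection of $Y$ with a face. A \emph{realization} of $Y$ is a map $h:Y\to\hM$ that on each trace has the form $g\circ\eps_\beta\circ\operatorname{label}$. Here $g\in G$ may depend on the trace, and $\beta$ is a block containing its labels. By (R1) the choice of $\beta$ does not matter. Realizations need not be injective. The set $\Sol(X)$ of realizations of $X$ is an invariant relation.

\begin{lemma}\label{moves}
Let $Z$ be a closed subset of a system $X$, and let $h,h'\in\Sol(X)$ agree on $Z$. Then there is a sequence of realizations from $h$ to $h'$ in which any two consecutive terms differ only on $\up z$, for some $z\notin Z$.
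\end{lemma}
\begin{proof}
We work in the lattice of invariant equivalence relations on $\Sol(X)$. For $Y\subseteq X$ let $\eta_Y$ be the relation of agreeing on $Y$. Put $\Theta_z=\eta_{X\setminus\up z}$ and $\Theta=\bigvee_{z\notin Z}\Theta_z$. We have to show that $\eta_Z\le\Theta$.

Suppose not, and let $\mu\ge\Theta$ be maximal with $\eta_Z\not\le\mu$. Then $\mu$ is meet-irreducible, and hence meet-prime by Lemma~\ref{CD}. Since $\eta_X$ is equality, $\eta_y\le\mu$ for some vertex $y$. Thus $\mu$ is induced by an invariant equivalence relation on the sort of $y$. The quotient by this relation is again a sort, and the quotient map is equivariant. Hence $\mu=\eta_z$ for some $z$ below $y$. As $\eta_Z\not\le\mu$, we have $z\notin Z$.

Let $N$ be the set of vertices outside $\up z$ that share a face with $z$. Suppose that $h_1,h_2\in\Sol(X)$ agree on $N$. Every face that meets $\up z$ contains $z$. Therefore the map that equals $h_2$ on $\up z$ and $h_1$ elsewhere is a realization. This shows that $\eta_N\le\Theta_z\vee\eta_z\le\mu$. Consequently $\eta_x\le\eta_z$ for some $x\in N$.

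Comparing $h$ with $gh$ for $g\in G_{h(x)}$, we see that $G_{h(x)}$ fixes $h(z)$. Since $x$ and $z$ share a face, $z$ is below $x$. This contradicts $x\notin\up z$.
\end{proof}

\begin{remark}
The connection between near unanimity and connectivity of spaces of homomorphisms is familiar for finite structures; compare the dismantling arguments of Larose, Loten and Tardif \cite{LLT07}.
\end{remark}

\section{From local to global realizations}\label{sec:local}
Throughout this section we fix a finite set $S\subseteq\hM$. All constants may depend on $\bM$, $d$, $R$ and $S$, but not on the system under consideration.

\subsection*{Unravellings}
An \emph{unravelling} of a system $X$ is given by a finite tree $T$ and, for each node $t$, a set $c_t$ of at most $d+1$ vertices of $X$. For each $t$ take a copy $V_t$ of the closure of $c_t$, with the traces as faces. For adjacent nodes, identify the two copies of each vertex that occurs in both. The result is a system. The sets $V_t$ are called \emph{bags}. They are closed and have size at most $\kappa=(d+1)|B^\circ|$.

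For a set $Q$ of nodes put $V(Q)=\bigcup_{t\in Q}V_t$. By a \emph{realization of $Q$} we mean a map on $V(Q)$ that respects the faces contributed by the nodes in $Q$. The nodes whose bags contain a given vertex form a subtree. So if two subtrees have just the node $t$ in common, then realizations of them that agree on $V_t$ can be united. We use this repeatedly.

\begin{lemma}\label{unravel}
If all unravellings of $X$ are realizable, then so is $X$.
\end{lemma}
\begin{proof}
For $|c|\le d+1$, let $H(c)$ consist of the maps on $c$ that extend to every unravelling having $c$ at its root. This is an invariant relation. There are finitely many orbits of maps on $c$, and we can join witnesses for the excluded orbits at their roots. So $H(c)$ is the projection of the realizations of a single unravelling $T_c$. In particular it is nonempty.

For $c\subseteq c'$, connect the roots of $T_c$ and $T_{c'}$ by an edge. Taking either end of this edge as the root, we see that $H(c')$ restricts onto $H(c)$. Lemma~\ref{consistency} yields a map $h$ on $X$ that realizes every set of at most $d+1$ vertices. By Lemma~\ref{BP}, $h$ realizes every face.
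\end{proof}

\subsection*{Splicing}
Fix an unravelling with tree $T$. A \emph{pinning} is a realization $p$ of a set $P$ of nodes that has all its values in $S$. A realization of a subtree \emph{respects} $p$ if it agrees with $p$ on their common domain. Nodes are \emph{independent over $p$} if their bags are pairwise disjoint outside $V(P)$.

\begin{lemma}\label{splice}
There is a number $L_0$ with the following property. Let $p$ be a pinning and $U$ a subtree. Consider a path in $U$ from $u$ to $u'$, with inner nodes $x_1,\dots,x_{L_0}$ that are independent over $p$. Let $h,h'$ be realizations of $U$ that respect $p$ and take values in $S$ on all $V_{x_i}$. Then there is a realization of $U$ that respects $p$, agrees with $h$ on the bags of all nodes whose nearest node on the path is $u$, and agrees with $h'$ on the bags of all nodes whose nearest node on the path is $u'$.
\end{lemma}
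\begin{proof}
Number the $x_i$ in their order on the path, and enumerate each $V_{x_i}$ without repetition. For $i<j$ let $W_{ij}$ be the subtree that consists of $x_j$ and all nodes of $U$ whose nearest node on the path lies in $[x_i,x_j)$. Let $\varrho_{ij}$ be the set of pairs $(\tilde h\restr V_{x_i},\tilde h\restr V_{x_j})$, where $\tilde h$ is a realization of $W_{ij}$ that respects $p$. Then $\varrho_{il}=\varrho_{ij}\circ\varrho_{jl}$ for $i<j<l$.

Each $\varrho_{ij}$ is preserved by $G_S$, so there are boundedly many possibilities for it. Colour the pair $i<j$ by $\varrho_{ij}$ and by the following data about the two enumerated bags: the labels, the operations $\dn$, the equalities between their entries, and the values of $h$ and $h'$. If $L_0$ is large, then Ramsey's theorem gives a monochromatic triangle $i<j<l$.

Write $\varrho=\varrho_{ij}$, $V=V_{x_i}$, $V'=V_{x_j}$. Then $\varrho$ is transitive. The positionwise bijection $\iota:V\to V'$ preserves labels, $\dn$, $h$ and $h'$. It also fixes $V\cap V'$ pointwise. Indeed, if the entry in position $r$ at $x_i$ equals the entry in position $r'$ at $x_j$, then the same equality holds for the pairs $(x_i,x_l)$ and $(x_j,x_l)$, which forces $r=r'$.

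Let $Y$ be the system obtained from $W_{ij}$ by identifying each $x\in V$ with $\iota(x)$. Let $Z$ be the image in $Y$ of the closed set $V(P)\cap V(W_{ij})$. Both $h$ and $h'$ induce realizations of $Y$, and these agree on $Z$. Join them by a sequence as in Lemma~\ref{moves}. All its terms agree on $Z$, because $Z$ is closed. Consider consecutive terms, differing only on $\up z$ with $z\notin Z$, and let $h_1,h_2$ be their pullbacks to $W_{ij}$. Both respect $p$. We claim that
\begin{equation}\label{step}
(h_1\restr V,\ h_2\restr V')\in\varrho .
\end{equation}

If $z$ is not in the image of the closed set $V$, then $h_1\restr V'=h_2\restr V'$, and \eqref{step} is witnessed by $h_1$. Otherwise $z$ has preimages $z_0\in V$ and $z_1\in V'$. Since $V\cap V'\subseteq V(P)$ and $z\notin Z$, we have $z_0\notin V'$ and $z_1\notin V\cup V(P)$. The vertices $z_0$ and $z_1$ have the same label, so no face contains both.

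Let $\tilde h$ equal $h_2$ on $\up z_1$ and $h_1$ elsewhere. A face that contains $z_1$ avoids $\up z_0$, so $\tilde h=h_2$ on it. On every other face $\tilde h=h_1$. Thus $\tilde h$ is a realization. Since $V$, $V'$ and $V(P)$ are closed, $\tilde h$ respects $p$, equals $h_1$ on $V$, and equals $h_2$ on $V'$. This proves \eqref{step}.

Every term of the sequence has the same tuple of values on $V$ as on $V'$. By transitivity, $(h\restr V,h'\restr V')\in\varrho$. Now use a witness for this on $W_{ij}$, use $h$ before $x_i$, and use $h'$ from $x_j$ on.
\end{proof}

\subsection*{Shrinking obstructions}
A pinning $p$ of $P$ is \emph{$n$-consistent} if it extends to a pinning of $P\cup Q$ for every set $Q$ of at most $n$ nodes. We note the following.
\begin{equation}\label{extend}
\parbox{0.84\textwidth}{If $p$ is $(q+n|S|^{\kappa q})$-consistent and $|Q|\le q$, then $p$ has an $n$-consistent extension to $P\cup Q$.}
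\end{equation}
Otherwise, for each of the at most $|S|^{\kappa q}$ extensions choose $n$ nodes that witness its failure. Then $p$ does not extend to the union of $Q$ and all these witnesses.

An \emph{obstruction} is a pair $(U,p)$ of a subtree and a pinning such that no realization of $U$ respects $p$.

\begin{lemma}\label{shrink}
There is a number $L$ such that for every $n'$ there is an $n$ with the following property. If $(U_0,p)$ is an obstruction and $p$ is $n$-consistent, then there is an obstruction $(U,p')$ such that $U\subseteq U_0$, $p'$ is an $n'$-consistent extension of $p$, and no path in $U$ contains $L$ nodes independent over $p$.
\end{lemma}
\begin{proof}
Put $L_1=2d(L_0+1)$, $L=2dL_1+3$ and $q=d+2dL_0$. By \eqref{extend}, for large $n$ we can choose for every node $t$ an extension $p_t$ of $p$ to $P\cup\{t\}$ that has $n'$-consistent extensions to any $q$ further nodes.

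Call two nodes \emph{far} if the path between them contains $L_1$ nodes independent over $p$. The bags of far nodes intersect only within $V(P)$, so their pinnings $p_t$ are compatible. Call a subtree $U\subseteq U_0$ \emph{bad} if it contains a set $I$ of at most $d$ pairwise far nodes such that no realization of $U$ respects $p$ and all $p_s$ with $s\in I$. The tree $U_0$ is bad, with $I=\emptyset$. Let $U$ be a minimal bad subtree, with witness $I$.

Suppose that a path in $U$ contains $L$ independent nodes. For each $s\in I$, at most $2L_1$ of them are not far from $s$. So some inner node $t$ of the path is far from all members of $I$. Write $U=U_1\cup U_2$, where $U_1,U_2$ are proper subtrees that meet only in $t$. The set $(I\cap U_i)\cup\{t\}$ is pairwise far, and $U_i$ is not bad. Hence, for any at most $d$ nodes $s$ from this set, some realization of $U_i$ respects $p$ and these $p_s$. By Lemma~\ref{BP}, a single realization of $U_i$ respects $p$ and all of them. The realizations for $i=1,2$ agree on $V_t$, and their union contradicts the choice of $I$. So no path in $U$ contains $L$ independent nodes.

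It remains to find $p'$. If $I=\emptyset$, take $p'=p$. Otherwise consider the smallest subtree containing $I$. The members of $I$ and the branching nodes of this subtree are at most $2d$ in number, and they cut it into at most $2d$ paths. Call such a path \emph{long} if it has $L_0$ independent inner nodes, and mark $L_0$ such nodes on it. By the choice of $L_1$, any two members of $I$ are separated by a long path. Let $Q$ consist of $I$ and the marked nodes, so that $|Q|\le q$. Extend each $p_s$, $s\in I$, to an $n'$-consistent pinning $p'_s$ of $P\cup Q$. We claim that one of the pairs $(U,p'_s)$ is an obstruction.

If not, let $h_s$ be a realization of $U$ that respects $p'_s$. Choose a root $s_0\in I$ and start with $h_{s_0}$. Go through the long paths in the order of their distance from the root. Just beyond the current path lies a component of what remains of the small subtree when the interiors of all long paths are deleted. It contains at most one $s\in I$. If it contains one, use Lemma~\ref{splice} to replace the current realization by $h_s$ beyond the path. The values on the marked nodes of the other unprocessed paths remain in $S$, so the procedure can continue. At the end we have a realization of $U$ that respects $p$ and agrees with $h_s$ on $V_s$ for every $s\in I$. This contradicts the choice of $I$.
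\end{proof}

\begin{proposition}\label{localglobal}
For every finite $S\subseteq\hM$ there is a number $n$ with the following property. If every set of at most $n$ vertices of a system has a realization with values in $S$, then the whole system is realizable.
\end{proposition}
\begin{proof}
Suppose that $X$ satisfies the hypothesis but is not realizable. By Lemma~\ref{unravel}, it has an unravelling $T$ that is not realizable. The empty pinning of $T$ is $\lfloor n/\kappa\rfloor$-consistent, since realizations of subsets of $X$ can be pulled back. Fix a root of $T$. By the sunflower lemma of Erd\H{o}s and Rado, there is a $J$ such that among any $J$ sets of size at most $\kappa$, repetitions allowed, some $L+1$ have all their pairwise intersections equal.

Starting from $T$ and the empty pinning, we perform $J$ rounds. In round $j$, apply Lemma~\ref{shrink} to the current obstruction, and call the resulting subtree $U_j$. Let $t_j$ be its node nearest to the root. Extend the pinning to $t_j$, using \eqref{extend}. If all components of $U_j\setminus\{t_j\}$ had realizations respecting the new pinning, then so would $U_j$. Hence one of these components, together with the new pinning, is an obstruction. We pass it to the next round. If $n$ is large, then the consistency required in all $J$ rounds is available.

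The nodes $t_1,\dots,t_J$ lie on one branch. Choose $L+1$ of them whose bags form a sunflower, and let $t_i$ be the first. The other $L$ lie on a path in $U_{i+1}$, and their bags are pairwise disjoint outside $V_{t_i}$. But $t_i$ is already pinned when round $i+1$ starts. This contradicts the choice of $U_{i+1}$.
\end{proof}

\begin{remark}
Near unanimity was used to simplify tree-shaped obstructions over finite templates by Barto, Kozik and Willard \cite{BKW12}. The alternation between shortening paths and pinning nodes is modelled on Dvo\v{r}\'ak's Baker game \cite{Dvo20}.
\end{remark}

\section{A finite target}\label{sec:target}
In order to apply Proposition~\ref{localglobal}, we need a finite set in which arbitrarily large tree-like systems can be realized. We obtain it from a finite cover of $R$ without short cycles.

\subsection*{Acyclic covers}
If a group $\Gamma$ is generated by a set $E$, then $\Gamma_\alpha$ denotes the subgroup generated by $\alpha\subseteq E$. A \emph{coset} is a set of the form $\gamma\Gamma_\alpha$.

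\begin{theorem}[{Otto \cite{Ott12,Ott18}}]\label{otto}
Let $\Gamma_0$ be a finite group generated by a set $E$ of involutions, and let $N\ge3$. Then there is a finite group $\Gamma$, generated by a copy of $E$ consisting of involutions, such that the identity on $E$ extends to a homomorphism $\Gamma\to\Gamma_0$ and
\begin{enumerate}[(a)]
\item $\Gamma_\alpha\cap\Gamma_{\alpha'}=\Gamma_{\alpha\cap\alpha'}$ for all $\alpha,\alpha'\subseteq E$,
\item there is no cyclic sequence of $l$ cosets, $3\le l\le N$, in which any two consecutive cosets intersect and no three consecutive ones have a common element.\qed
\end{enumerate}
\end{theorem}

A \emph{join tree} of a family of sets is a tree on the members of the family in which the members containing any given point form a subtree. By \cite{BFMY83}, a finite family has a join tree provided that the graph of pairs lying in a common member is chordal, and each clique of this graph lies in a member.

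\begin{lemma}\label{cover}
For every $N$ there is a finite set $K$, labelled by all labels and covered by a family of faces, such that
\begin{enumerate}[{\rm(K1)}]
\item each face is labelled bijectively by a block,
\item for each face over $\beta$ and each block $\beta'$, some face over $\beta'$ shares with it all vertices with labels in $\beta\cap\beta'$,
\item the labels of the intersection of two faces form an intersection of blocks,
\item the traces of the faces on any set of at most $N$ vertices have a join tree.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $E$ be the set of all transpositions of the set of blocks, and take $\Gamma$ from Theorem~\ref{otto}. It acts on the blocks from the right. Fix a block $\beta_0$. For a label $v$, let $\alpha_v$ be the set of transpositions of two blocks that both contain $v$. The group $\Gamma_{\alpha_v}$ preserves the set of blocks containing $v$. For $\gamma\in\Gamma$ define the face
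\[b(\gamma)=\{(v,\gamma\Gamma_{\alpha_v})\mid v\in\beta_0\gamma\},\]
and let $K$ be the union of these faces. Then (K1) is clear. For (K2) with $\beta'\neq\beta_0\gamma$, take $b(\gamma e)$, where $e$ transposes $\beta_0\gamma$ and $\beta'$.

By (a), there is a least $\alpha$ with $\gamma^{-1}\gamma'\in\Gamma_\alpha$. The faces $b(\gamma)$ and $b(\gamma')$ share the vertex with label $v$ exactly if $v\in\beta_0\gamma$ and $\alpha\subseteq\alpha_v$. This gives (K3).

A set of vertices lies in a face if and only if its cosets have a common element. So (b) excludes chordless cycles of lengths $4,\dots,N$. Suppose that the cosets $D_1,\dots,D_l$ come from a minimal clique that lies in no face. Then $l\ge3$, and $D_3\cap\dots\cap D_l$ is a coset by (a). Together with $D_1$ and $D_2$ it violates (b). This proves (K4).
\end{proof}

Realizations in $K$ are defined as before, now with values in $\hM\cup\Lambda$. By a realization of a family of faces we mean a map on its union that realizes each of its members. By (K3) and (R2), the ordinary vertices of $K$, with the traces as faces, form a system $K^\circ$.

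\subsection*{Realizing the cover}
Put $n_0=(2d+2)(|R|+1)$.

\begin{lemma}\label{certificate}
Let $\mathcal F$ be a family of faces of $K$ whose union $Y$ has at most $N$ vertices. Then $\mathcal F$ is realizable. Moreover, let $c$ be a set of at most $d+1$ ordinary vertices of $Y$. Then there is a family $\mathcal F_0$ of at most $n_0$ faces, covering $c$, such that every map on $c$ that extends to a realization of $\mathcal F_0$ extends to a realization of $\mathcal F$.
\end{lemma}
\begin{proof}
Take a rooted join tree of the traces on $Y$. For each node $t$ choose a face $b_t$ with the corresponding trace $\sigma_t$. By (R1), a realization of one trace can be extended along the tree, one node at a time. This proves the first claim.

For the second claim we may assume that $c=\{c_0,\dots,c_d\}$ is nonempty, with repetitions allowed. Assign each $c_j$ to a node whose trace contains it. Call an edge $e$, from a node $t$ to its parent $t'$, \emph{active} if some $c_j$ is assigned to a node in the subtree rooted at $t$. For such an edge put $w_e=\sigma_t\cap\sigma_{t'}$. This set is nonempty, as all faces share the vertex whose label corresponds to $\emptyset\in\Lambda$.

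For a realization $u$ of $w_e$, let $\Phi_e(u)$ be the set of all $a\in\hM^{d+1}$ with the following property: some realization of the traces in the subtree at $t$ extends $u$ and sends $c_j$ to $a_j$, for every $c_j$ assigned to that subtree. The map $\Phi_e$ is equivariant and has values in $\Lambda$. By (R2) and (K3), there is a vertex $\lambda_e\in b_t\cap b_{t'}$ such that
\begin{equation}\label{code}
h(\lambda_e)=\Phi_e(h\restr w_e)\quad\text{for every realization $h$ of $b_t$ or of $b_{t'}$.}
\end{equation}

Call a node \emph{special} if it is the root, or has some $c_j$ assigned to it, or has at least two active edges to children. There are at most $2d+2$ special nodes, and they cut the active part of the tree into at most $2d+2$ paths. Let $t$ be an inner node of such a path, with active edges $e'$ to a child and $e$ to its parent. For a realization $h$ of $b_t$ we have $\Phi_{e'}(h\restr w_{e'})\subseteq\Phi_e(h\restr w_e)$, because $h\restr\sigma_t$ extends to the subtrees at the other children. By \eqref{code} and (R3), either $\lambda_{e'}=\lambda_e$, or the label of $\lambda_{e'}$ is strictly smaller than that of $\lambda_e$. The second case occurs at most $|R|$ times on each path. \emph{Retain} the nodes where it occurs and the special nodes, and let $\mathcal F_0$ consist of their faces.

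Let $h$ realize $\mathcal F_0$, and put $a=(h(c_0),\dots,h(c_d))$. We show by induction from the leaves that for each active edge $e$ the vertex $\lambda_e$ lies in a member of $\mathcal F_0$, and that $a\in h(\lambda_e)$. Let $t$ be the child end of $e$. If $t$ is not retained, then $\lambda_e=\lambda_{e'}$ for the active edge $e'$ below $t$, and we are done. If $t$ is retained, then \eqref{code} and the induction hypothesis give $a\in\Phi_{e'}(h\restr w_{e'})$ for every active edge $e'$ from $t$ to a child. Thus $h\restr\sigma_t$ extends to the subtree at $t$ with the prescribed values $a_j$. Hence $a\in\Phi_e(h\restr w_e)=h(\lambda_e)$.

The same argument at the root gives a realization of $Y$ that agrees with $h$ on $c$.
\end{proof}

\begin{proposition}\label{target}
If $N$ is large enough, then $K^\circ$ is realizable.
\end{proposition}
\begin{proof}
Let $o$ be the number of orbits of $G$ on $\hM^{d+1}$. Put $n_1=(o+1)n_0$, and take $N\ge n_1|B^+|$. For $c\subseteq K^\circ$ with $|c|\le d+1$, let $H(c)$ be the set of maps on $c$ that extend to a realization of every family of at most $n_0$ faces covering $c$. By Lemma~\ref{certificate}, these maps extend to every family of at most $n_1$ faces covering $c$. Also, $H(\emptyset)$ is nonempty.

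Let $c\subseteq c'$. Any family covering $c$ can be enlarged by $d+1$ faces so as to cover $c'$. Hence members of $H(c')$ restrict to members of $H(c)$. Conversely, let $a\in H(c)$. For every orbit of maps on $c'$ that is not contained in $H(c')$, choose a family of at most $n_0$ faces that excludes it. Add $d+1$ faces covering $c'$. We get at most $n_1$ faces, so $a$ extends to a realization of all of them. Its restriction to $c'$ lies in $H(c')$.

Every member of $H(c)$ is a realization of $c$. Lemmas~\ref{consistency} and~\ref{BP} now give a realization of $K^\circ$.
\end{proof}

We fix such a $K$ from now on.

\section{The Ramsey theorem}\label{sec:ramsey}
\subsection*{The partite construction}
Call a system \emph{full} if each face is labelled bijectively by a set $\beta^\circ$. An \emph{$A$-set} of a full system is a subset of a face whose label set has the form $\eps_\beta^{-1}(gA^\circ)$ with $gA^\circ\subseteq B^\circ$. It is closed. Its \emph{kind} is that of $gA^+$. By (R1) and (R2), these notions do not depend on the face that is used.

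A full system is \emph{Ramsey} if for every $k$-colouring of its $A$-sets there is a face in which $A$-sets of equal kind have equal colour. By the choice of $R$, the ordinary labels with the faces $\beta^\circ$ form a Ramsey system $C_0$. A \emph{projection} between full systems is a label-preserving map that sends faces onto faces.

\begin{lemma}[{cf.\ \cite{NR89,HN19}}]\label{partite}
For every Ramsey system $C$ there are a Ramsey system $C'$ and a projection $\pi:C'\to C$ such that every $Y\subseteq C'$ satisfies one of the following:
\begin{enumerate}
\item $\pi(Y)$ lies in a face of $C$,
\item $Y$ is the union of proper subsets $Y_1,Y_2$ such that every trace on $Y$ lies in $Y_1$ or in $Y_2$, and $\pi(Y_1\cap Y_2)$ lies in a face of $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X_0$ be the disjoint union of the faces of $C$, with the obvious projection. It satisfies the alternative. We treat the $A$-sets $D$ of $C$ one after another, each time passing from a full system $X$ with projection $\pi$ to a new one $X'$.

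Let $\mathcal A$ be the set of $A$-sets of $X$ that project onto $D$. For $a\in\mathcal A$ and $v\in D$, write $a(v)$ for the vertex of $a$ over $v$. By the Hales-Jewett theorem, choose $m$ such that every $k$-colouring of $\mathcal A^m$ has a monochromatic combinatorial line. Let $\Pi$ be the disjoint union of the sets $\pi^{-1}(v)^m$, $v\in D$.

Let $\ell$ be a line, with letters $a_i$ in its constant coordinates. Embed $\pi^{-1}(D)$ into $\Pi$ by sending a vertex $x$ over $v$ to the tuple with $x$ in the variable coordinates and $a_i(v)$ in the constant ones. Attach a new copy $X_\ell$ of $X$ along this embedding. Let $X'$ be the union of all $X_\ell$, with their faces and the induced projection. Since $D$ and all members of $\mathcal A$ are closed, the embeddings commute with the coordinatewise operations $\dn$. So $X'$ is a full system.

Each word in $\mathcal A^m$ determines an $A$-set of $X'$. The $A$-sets of $X_\ell$ over $D$ are those determined by the words on $\ell$. Thus every $k$-colouring of the $A$-sets of $X'$ is constant on the $A$-sets over $D$ in some $X_\ell$.

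Next we check the alternative for $Y\subseteq X'$. If $Y\subseteq\Pi$, then (1) holds. Suppose that $Y\subseteq X_\ell$, and let $b$ be a face of another copy. Look at a variable coordinate of $\ell$. In this coordinate, the vertices of $b\cap\Pi$ lie in a single face of $X$ or in a single member of $\mathcal A$. Hence $b\cap X_\ell$ lies in a face of $X_\ell$, and the alternative is inherited from $X$. In the remaining case, $Y$ meets some $X_\ell\setminus\Pi$ and is not contained in $X_\ell$. Then (2) holds with $Y_1=Y\cap X_\ell$ and $Y_2=Y\setminus(X_\ell\setminus\Pi)$.

Let $C'$ be the last system constructed. Given a colouring, go back through the steps. This gives a copy of $X_0$ in which the colour of an $A$-set depends only on its projection. Since $C$ is Ramsey, one face of this copy is as required.
\end{proof}

Let $Y$ be a subset of a system. A \emph{morphism} on $Y$ is a label-preserving map $Y\to K^\circ$ that sends every trace into a face.

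\begin{lemma}\label{sparse}
For every $n$ there is a Ramsey system in which every set of at most $n$ vertices admits a morphism.
\end{lemma}
\begin{proof}
We prove a stronger statement by induction on $n$: there is a Ramsey system in which, whenever $|Y|\le n$ and $\sigma\subseteq Y$ lies in a face, every morphism on $\sigma$ extends to $Y$. By (K2), such an extension always exists if $Y$ itself lies in a face. In particular, $C_0$ works for $n=1$.

Let $C$ work for $n$, and take $\pi:C'\to C$ from Lemma~\ref{partite}. Let $\sigma\subseteq Y\subseteq C'$, where $|Y|\le n+1$ and $\sigma$ lies in a face. The map $\pi$ is injective on $\sigma$, so a morphism on $\sigma$ can be regarded as one on $\pi(\sigma)$. If $|\pi(Y)|\le n$, or if $\pi(Y)$ lies in a face, extend it to $\pi(Y)$ and compose with $\pi$.

Otherwise $\pi$ is injective on $Y$, and $Y=Y_1\cup Y_2$ as in (2), say with $\sigma\subseteq Y_1$. Extend the morphism to $\pi(Y_1)$. Its restriction to $\pi(Y_1\cap Y_2)$ is a morphism on a subset of a face, and so it extends to $\pi(Y_2)$. Together the two extensions induce a morphism on $Y$.
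\end{proof}

\subsection*{The main result}
All the ingredients are now in place.

\begin{theorem}\label{main}
Let $\bM$ be an $\omega$-categorical model-complete core that has a quasi near unanimity polymorphism or, more generally, satisfies \eqref{NU}. Then $\bM$ has finite Ramsey degrees. In particular, $\bM$ has an $\omega$-categorical Ramsey expansion, and the universal minimal flow of $\Aut(\bM)$ is metrizable and has a comeagre orbit.
\end{theorem}
\begin{proof}
Let $A\subseteq M$ be finite and nonempty. We show that $t=(|A^+|!)^2$ works. Let $B$ be finite, without loss of generality with $A\subseteq B$, and let the maps $g\restr A$ be coloured with $r$ colours. Colour each translate $D$ of $A^\circ$ by the set of colours of all $g\restr A$ with $gA^\circ=D$. There are $k=2^r$ possible sets, and those that occur have at most $|A^\circ|!$ elements.

Carry out the preceding constructions for $A$, $B$ and $k$. By Proposition~\ref{target}, $K^\circ$ has a realization. Let $S$ be its image, and take $n$ from Proposition~\ref{localglobal}. By Lemma~\ref{sparse}, there is a Ramsey system $C$ in which every set of at most $n$ vertices has a realization with values in $S$. By Proposition~\ref{localglobal}, $C$ has a realization $h$.

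The map $h$ sends $A$-sets onto translates of $A^\circ$, so we can pull the colouring back to $C$. Then the $A$-sets in some face receive at most $|A^+|!$ colours. The image of this face is a translate $gB^\circ$, and every translate of $A^\circ$ inside $gB^\circ$ is the image of one of these $A$-sets. If $g'A\subseteq gB$, then $g'A^\circ\subseteq gB^\circ$. Hence the maps $g'\restr A$ with image in $gB$ receive at most $|A^+|!\cdot|A^\circ|!\le t$ colours.

The remaining claims follow from Zucker's theorem.
\end{proof}

\begin{corollary}
Every $\omega$-categorical structure with a quasi near unanimity polymorphism is homomorphically equivalent to a reduct of an $\omega$-categorical Ramsey structure.
\end{corollary}
\begin{proof}
Composing with homomorphisms in both directions transfers the polymorphism to the model-complete core.
\end{proof}

\begin{remark}
One cannot avoid passing to the core. Take the structure without an $\omega$-categorical Ramsey expansion from \cite{EHN19}, in a relational signature. Add a new point, named by a new unary relation, and put every tuple that contains this point into every relation of its arity. The result is $\omega$-categorical, polymorphism-homogeneous, and has constant polymorphisms. Its automorphism group is that of the original structure.
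\end{remark}

\section{Polymorphism-homogeneous structures over finite signatures}\label{sec:ph}
The classifications in \cite{PP15} concern graphs and orders. Up to homomorphic equivalence, we can now treat every finite signature. We use the following result from \cite{PP16}: a countable weakly oligomorphic homomorphism-homogeneous structure contains a homomorphically equivalent substructure that is homogeneous and all of whose endomorphisms are embeddings. Here \emph{weakly oligomorphic} means that in each arity only finitely many relations are positive primitively definable.

\begin{theorem}\label{ph}
Fix a finite relational signature with arities at most $d$, where $d\ge2$. Every countable polymorphism-homogeneous structure $\bD$ over this signature is homomorphically equivalent to a homogeneous, polymorphism-homogeneous model-complete core $\bC$, which is unique up to isomorphism. Moreover,
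\begin{enumerate}
\item a finite structure embeds into $\bC$ if and only if all its substructures with at most $d+1$ elements do, and hence only finitely many cores $\bC$ occur,
\item $\bC$ has an $\omega$-categorical Ramsey expansion.
\end{enumerate}
\end{theorem}
\begin{proof}
Isomorphisms between finite substructures of $\bD$ extend to endomorphisms. So every positive primitively definable relation is a union of quantifier-free types, and $\bD$ is weakly oligomorphic. Let $\bC\le\bD$ be the substructure given by \cite{PP16}, and let $r:\bD\to\bC$ be a homomorphism. Then $\bC$ is $\omega$-categorical. By homogeneity it is a model-complete core, which also gives uniqueness.

A partial polymorphism of $\bC$ with finite domain extends to a polymorphism $f$ of $\bD$. Choose $g\in\Aut(\bC)$ that inverts $r$ on its finitely many values. The restriction of $g\circ r\circ f$ to $\bC$ is an extension of the partial polymorphism. So $\bC$ is polymorphism-homogeneous.

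As observed in \cite{PP15}, the $(d+1)$-ary partial operation prescribed by the near unanimity identities is a partial polymorphism. Indeed, a matrix with at most $d$ nearly constant rows and $d+1$ columns has a column without exceptional entries. Its finite restrictions extend, so $\bC$ satisfies \eqref{NU}. Now (2) follows from Theorem~\ref{main}.

For (1), let a finite structure be given whose substructures with at most $d+1$ elements embed into $\bC$. For each such substructure $c$, let $H(c)$ be the set of its embeddings. By homogeneity these sets are orbits, and they satisfy the hypothesis of Lemma~\ref{consistency}. The resulting map is an embedding on every set of at most $d+1$ elements, and hence an embedding. Finally, a countable homogeneous structure is determined by its age.
\end{proof}

\begin{remark}
The expansions obtained here may have infinite signatures, since the sets in $\Lambda$ can require arbitrarily many parameters. We do not know whether a finite signature always suffices in Theorem~\ref{ph}. We also leave open whether bounded strict width can be weakened to bounded width in Theorem~\ref{main}.
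\end{remark}

\end{document}
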